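\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Time-optimal loading of a Bose-Einstein condensate into a
time-averaged orbiting potential by phase control of the rotating field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Switching on a time-averaged orbiting potential (TOP) gives every atom a
position-dependent kick. We show that a square-root sweep of the field
phase, lasting half a rotation period, cancels this kick throughout an
interacting cloud. The sweep does not depend on the trap. It lowers the
excitation probability from order $\omega^{-2}$ to order $\omega^{-4}$,
where $\omega$ is the rotation frequency. A second sweep, lasting
$\frac12+\frac1{\sqrt{12}}$ periods, gives order $\omega^{-6}$. Both
durations are the shortest possible, and no finite set of phase jumps
reaches either order. Jumps do suffice for the sloshing of an atom
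released at the trap center. Two jumps quench it exactly without tuning
the ratio of rotation and trap frequencies, and trap-independent jump
sequences suppress it to any prescribed order in $1/\omega$.
\end{abstract}
\maketitle

\section{Introduction}

A rapidly modulated field can confine atoms in geometries that are hard
to produce with static fields. In the time-averaged orbiting potential
(TOP) \cite{Petrich}, the minimum of a magnetic trap circles at a
frequency $\omega$ well above the frequency $\Omega$ of the averaged
trap. The atoms follow with a small micromotion of radius $\rho_0$ and
may in addition perform a slow macromotion.

Consider a cloud that is at rest when the rotation begins. It lacks the
velocity that the micromotion requires, and the deficit appears as
sloshing of amplitude $(\omega/\Omega)\rho_0$. Cleary, Hijmans and
Walraven \cite{Cleary} observed this effect and reduced it with one jump
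in the phase of the rotating field, applied near a multiple of
$\pi/\Omega$. Their method requires knowledge of $\Omega$ and addresses
the center of mass only. It is complete for special values of
$\omega/\Omega$ and otherwise leaves an amplitude of order $\rho_0$.

In this paper we remove these limitations, still using the phase as the
only control. Our main result is that the sweep
\begin{equation}
\theta(t)=\phi_m+2\sqrt{\pi\omega t},\qquad 0\le t\le\pi/\omega,
\label{root}
\end{equation}
followed by steady rotation, cancels the leading kick at every point of
an interacting cloud in an anharmonic trap. Here $\theta$ is the phase
of the field and $\phi_m$ its initial value. A second sweep also cancels
the next order, and we prove that both are time optimal. For the sloshing
problem of Ref.~\cite{Cleary} we show that two jumps within the first
rotation period give an exact quench. We further show that fixed jump
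sequences quench to any order without knowledge of the trap.

The role of the initial phase was identified by Ridinger and Davidson
\cite{Rid1}, and Ridinger and Weiss \cite{Rid2} treated phase jumps for a
quantum particle. For a drive of the product form $V(x)f(\omega t)$ there
are initial phases without a leading kick \cite{Rid1}. A rotating field
has no such phase, since changing $\phi_m$ merely turns the kick around
the axis. In Floquet theory the effect is described by a kick operator
\cite{Rahav,Goldman}. It is usually avoided by a slow ramp
\cite{Goldman,Ho}. Fast alternatives use counterdiabatic terms computed
for the Hamiltonian at hand \cite{Schindler}. It is also familiar that a
linear amplitude ramp over a whole period leaves no drift, an instance of
input shaping \cite{Singer}. In a TOP, however, ramping the rotating
field changes the averaged trap and scales each harmonic differently.

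Section~\ref{theory} sets up the model and treats first sweeps and then
jumps. Section~\ref{results} evaluates the protocols for the trap of
Ref.~\cite{Cleary} and states their limits, and Section~\ref{summary}
concludes. Three proofs are completed in the appendices.

\section{Theory}\label{theory}

\subsection{Orbiting potential with controlled phase}

With $\zeta=x+iy$, the orbiting Ioffe-Pritchard potential of
Ref.~\cite{Cleary} reads
\begin{equation}
U(\mathbf r,\theta)=\mu\sqrt{\alpha^2|\zeta-\rho_me^{i\theta}|^2
+(B_0+\tfrac12\beta z^2)^2}.
\label{IP}
\end{equation}
Here $\mu$ is the magnetic moment and $\rho_m$ the radius on which the
trap axis moves. The constants $\alpha$, $\beta$ and $B_0>0$ are the
gradient, curvature and offset of the field. We expand
$U=\sum_nU_n(\mathbf r)e^{in\theta}$. A fixed number of bosons of mass
$m$ then has the Hamiltonian
\begin{equation}
H=H_0+V(\theta),\qquad V(\theta)=\sum_{n\ne0}V_ne^{in\theta},
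\end{equation}
where $V_n=\sum_jU_n(\mathbf r_j)$. The static part $H_0$ contains the
kinetic energy, $U_0$, gravity and the pair interaction.

We assume that all potentials are smooth with polynomially bounded
derivatives, that $H_0$ is confining, and that $V$ and $\nabla V$ are
bounded. Equation~(\ref{IP}) meets these conditions when the gradient
supports the atoms against gravity. Our sweeps work for every such
potential.

To prove optimality we need one special property of Eq.~(\ref{IP}): it
contains every harmonic. Off the axis it is a positive multiple of
$[1-c\cos(\theta-\arg\zeta)]^{1/2}$ with $0<c<1$. All nonconstant terms
in the binomial series of this root are negative, and powers of a cosine
have nonnegative Fourier coefficients. Hence, for $n\neq0$ and
$\zeta\ne0$,
\begin{equation}
U_n=-f_n(|\zeta|,z)\,e^{-in\arg\zeta},\qquad f_n>0.
\label{all}
\end{equation}

The field is switched on at $t=0$. A \emph{protocol} of duration $T$ is a
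measurable function $\theta(t)$ with $\theta=\theta_T+\omega(t-T)$ for
$t\ge T$. Order symbols refer to $\omega\to\infty$, with the trap fixed
and with $\theta$ a fixed function of $\omega t$. In particular
$T\propto1/\omega$.

\subsection{Micromotion and macromotion of the cloud}\label{cloud}

Put $A_0=-iH_0/\hbar$ and $A_n=-iV_n/\hbar$ for $n\ne0$. Through second
order the micromotion is described by the unitary operator
\cite{Rahav,Goldman}
\begin{gather}
G(\theta)=e^{\bar S(\theta)}e^{[A_0,\bar W(\theta)]},\\
\bar S=\sum_{n\ne0}\frac{A_ne^{in\theta}}{in\omega},\qquad
\bar W=\sum_{n\ne0}\frac{A_ne^{in\theta}}{(in\omega)^2}.
\end{gather}
The first factor gives each atom its micromotion velocity, and the second
gives it its displacement. If $\Psi$ is the state of the cloud, then
$\chi=G^{-1}\Psi$ is its macromotion state. In steady rotation $\chi$ is
governed, to the same order, by
\begin{equation}
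H_{\rm eff}=H_0+\sum_j\sum_{n\ge1}
\frac{|\nabla U_n(\mathbf r_j)|^2}{mn^2\omega^2}.
\end{equation}

We now calculate $\chi(T)$ for an arbitrary protocol and a smooth,
rapidly decreasing initial state $\psi$. Define
\begin{equation}
S(t)=-\frac i\hbar\int_0^tV(\theta(t'))\,dt',\quad
W(t)=\int_0^tS(t')\,dt'.
\end{equation}
The operators $V(\theta)$ commute with each other and with all of $H_0$
except the kinetic energy. Therefore $\Phi=e^{-S}\Psi$ obeys exactly
\begin{equation}
\dot\Phi=\bigl(A_0+[A_0,S]+\tfrac12[[A_0,S],S]\bigr)\Phi .
\label{gauge}
\end{equation}
On $[0,T]$ both $t$ and $S$ are $O(\omega^{-1})$. The function
\begin{equation}
\bigl(1+tA_0+\tfrac12t^2A_0^2+[A_0,W(t)]\bigr)\psi
\end{equation}
has the correct initial value and solves Eq.~(\ref{gauge}) up to a
residual of norm $O(\omega^{-2})$. By unitarity, its distance from $\Phi$
is at most the time integral of that norm. Thus
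\begin{equation}
\Phi(T)=e^{TA_0}\psi+[A_0,W(T)]\psi+O(\omega^{-3}).
\label{Phi}
\end{equation}

The mismatches with the micromotion at time $T$ are
$K=S(T)-\bar S(\theta_T)$ and $\Lambda=W(T)-\bar W(\theta_T)$. They can
be written as $K=\sum_{n\ne0}\kappa_nA_n$ and
$\Lambda=\sum_{n\ne0}\lambda_nA_n$, with
\begin{align}
\kappa_n&=\int_0^Te^{in\theta}dt-\frac{e^{in\theta_T}}{in\omega},
\label{kappa}\\
\lambda_n&=\int_0^T(T-t)e^{in\theta}dt
-\frac{e^{in\theta_T}}{(in\omega)^2}.
\label{lambda}
\end{align}
These numbers depend on the protocol alone and scale exactly as
$\omega^{-1}$ and $\omega^{-2}$. Since
$\chi(T)=e^{-[A_0,\bar W]}e^K\Phi(T)$, Eq.~(\ref{Phi}) gives
\begin{equation}
\chi(T)=e^{TA_0}\psi+K\psi+O(\omega^{-2}),
\label{chi1}
\end{equation}
and, if $K=0$,
\begin{equation}
\chi(T)=e^{TA_0}\psi+[A_0,\Lambda]\psi+O(\omega^{-3}).
\label{chi2}
\end{equation}
We call a protocol \emph{first order} if all $\kappa_n$ vanish, and
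\emph{second order} if all $\lambda_n$ vanish as well. To the
corresponding accuracy, any initial state then evolves as if the averaged
trap had been present from the start.

Let $\psi$ be the ground state of $H_0$, and let
$P=1-|\langle\psi|\chi(T)\rangle|^2$ be the probability that loading
changes the macromotion state. It is the squared norm of the part of
$\chi(T)$ orthogonal to $\psi$. Equations (\ref{chi1}) and (\ref{chi2})
give
\begin{equation}
P=\begin{cases}
O(\omega^{-2})&\text{in general},\\
O(\omega^{-4})&\text{for a first-order protocol},\\
O(\omega^{-6})&\text{for a second-order protocol}.
\end{cases}
\label{P}
\end{equation}

For the potential (\ref{IP}) these conditions are also necessary. The
$\omega^{-2}$ term of $P$ vanishes only if $K\psi\propto\psi$. The ground
state is strictly positive, so $\sum\kappa_nU_n$ must then be constant.
By Eq.~(\ref{all}) this forces every $\kappa_n$ to vanish. If $K=0$, the
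$\omega^{-4}$ term is $\|(H_0-E_0)\Lambda\psi\|^2/\hbar^2$, with $E_0$
the ground-state energy. Since $E_0$ is nondegenerate, this term vanishes
only if $\Lambda\psi\propto\psi$. The same argument then gives
$\lambda_n=0$ for all $n$.

Equations (\ref{chi1}) and (\ref{chi2}) also hold for a Gross-Pitaevskii
wave function that stays uniformly bounded during loading. The factor
$e^{S}$ is a pure phase and leaves the nonlinear term unchanged. One
reads $e^{TA_0}$ as the undriven nonlinear evolution, keeps only the
kinetic energy in the commutators, and uses Gronwall's inequality in
place of unitarity. In this form the estimates are per atom.

\subsection{Phase sweeps}\label{sweeps}

The infinitely many conditions on $\theta(t)$ become simple when we ask
how long the field dwells at each angle. We use the variables
\begin{equation}
u=\frac{\omega t}{2\pi},\quad \tau=\frac{\omega T}{2\pi},\quad
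a=\frac{\theta-\theta_T}{2\pi}\bmod1 .
\end{equation}
Let $\nu_0$ and $\nu_1$ be the images of the measures $du$ and $u\,du$ on
$[0,\tau]$ under the map $u\mapsto a$. They are nonnegative and have
masses $\tau$ and $\tau^2/2$. The condition $\kappa_n=0$ reads
\begin{equation}
\int e^{2\pi ina}d\nu_0=\frac1{2\pi in}.
\end{equation}
Given this, the condition $\lambda_n=0$ reads
\begin{equation}
\int e^{2\pi ina}d\nu_1=\frac{\tau}{2\pi in}+\frac1{(2\pi n)^2}.
\end{equation}
Fourier coefficients determine a measure on the circle. Integration by
parts therefore shows that a protocol is first order if and only if
$\nu_0$ has the density
\begin{equation}
\nu_0(a)=\tau+a-\tfrac12,\qquad0<a<1.
\label{nu0}
\end{equation}
It is second order if and only if, in addition, $\nu_1$ has the density
\begin{equation}
\nu_1(a)=\tfrac12\bigl[(\tau+a-\tfrac12)^2-\tfrac1{12}\bigr].
\label{nu1}
\end{equation}
These are Bernoulli polynomials. They arise here as they do in end
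corrections to the trapezoidal rule \cite{Alpert}.

A dwell time cannot be negative. Letting $a\to0$ in Eq.~(\ref{nu0}) gives
$\tau\ge\frac12$. Conversely, for any such $\tau$ the single turn
\begin{equation}
u(a)=(\tau-\tfrac12)a+\tfrac12a^2
\label{turn}
\end{equation}
has the density (\ref{nu0}). \emph{The shortest first-order protocol
therefore lasts}
\begin{equation}
T_1=\pi/\omega .
\end{equation}
For $\tau=\frac12$, Eq.~(\ref{turn}) is the sweep (\ref{root}). The field
makes one decelerating turn and arrives with exactly the rate $\omega$.
Allowing $V$ to be multiplied by a time-dependent factor between $0$ and
$1$ would not shorten this time. The weighted dwell measure would still
need a mass of at least $\frac12$.

The sweep (\ref{root}) starts with an infinite rate, so we also solve the
problem for a continuous phase with $|\dot\theta|\le\omega_{\max}$, where
$\omega_{\max}\ge\omega$. Put $\eta=\omega/\omega_{\max}$. By
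Eq.~(\ref{nu0}) every angle is visited. Covering an arc of length
$\delta a$ takes a time $\delta u\ge\eta\,\delta a$, so
$\nu_0(a)\ge\eta$ and $\tau\ge\frac12+\eta$. The minimum duration is
\begin{equation}
T_1(\omega_{\max})=\frac\pi\omega+\frac{2\pi}{\omega_{\max}}.
\end{equation}
It is attained by Eq.~(\ref{turn}), which now reads
\begin{equation}
\theta(t)=\phi_m+2\pi\bigl(\sqrt{\eta^2+\omega t/\pi}-\eta\bigr).
\label{limited}
\end{equation}

At second order, letting $a\to0$ in Eq.~(\ref{nu1}) gives the further
condition $\tau-\frac12\ge h$, where $h=1/\sqrt{12}$. This bound is
attained with two turns. Take $\tau=\frac12+h$ and define
\begin{gather}
\sigma=ha+\tfrac12a^2,\qquad q=ha^2+\tfrac13a^3,\nonumber\\
D=\tfrac14-\sigma-\sigma^2+2q,\nonumber\\
u_\pm(a)=\tfrac12\bigl(\tfrac12+\sigma\pm\sqrt D\bigr).
\label{two}
\end{gather}
Appendix~\ref{appA} shows that, as $a$ runs from $0$ to $1$, $u_-$
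increases from $0$ to $\frac12$ and $u_+$ increases from $\frac12$ to
$\tau$. We can therefore let the field pass the angle $a$ at time
$u_-(a)$ on its first turn and at time $u_+(a)$ on its second. By
construction
\begin{equation}
u_-+u_+=\tfrac12+\sigma,\qquad u_-^2+u_+^2=\tfrac14+q .
\end{equation}
Differentiation gives $\nu_0=\sigma'=h+a$ and
$\nu_1=q'/2=ha+\frac12a^2$. These are Eqs.~(\ref{nu0}) and (\ref{nu1}).
\emph{The shortest second-order protocol therefore lasts}
\begin{equation}
T_2=\Bigl(1+\frac1{\sqrt3}\Bigr)\frac\pi\omega .
\end{equation}

\subsection{Phase jumps}\label{jumps}

Suppose now that the field rotates at the rate $\omega$ except for
finitely many jumps. Each passage through an arc adds $1$ to $\nu_0(a)$
there, so this density is integer valued. The right side of
Eq.~(\ref{nu0}) runs uniformly through an interval of unit length, and
its mean square distance from the integers is $\frac1{12}$. Parseval's
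identity gives
\begin{align}
\sum_{n\ne0}|\kappa_n|^2
&=\frac{4\pi^2}{\omega^2}\int_0^1
\bigl[\nu_0(a)-\tau-a+\tfrac12\bigr]^2da\nonumber\\
&\ge\frac{\pi^2}{3\omega^2}=\sum_{n\ne0}\frac1{n^2\omega^2}.
\label{sumrule}
\end{align}
The last sum is the value for a sudden switch-on with no correction.
\emph{Jumps can move the kick between harmonics, but cannot lower the sum
(\ref{sumrule}).} In particular, no finite set of jumps is a first-order
protocol.

An atom near the axis hardly feels the high harmonics, so jumps remain
useful against sloshing. As in the basic model of Ref.~\cite{Cleary}, we
take a classical atom in the plane $z=0$, initially at rest at the
origin, and omit gravity. We begin with the harmonic approximation
\begin{equation}
\ddot\zeta+\Omega^2\zeta=(F/m)e^{i\theta},
\label{harm}
\end{equation}
where $F$ is the force at the origin. The stationary micromotion is
$\zeta=-\rho_0e^{i\theta}$, with $\rho_0=F/[m(\omega^2-\Omega^2)]$.

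Let $\theta=\omega t+\phi_j$ after the jump at time $t_j$, with $t_0=0$
and $\phi_0=0$. At $t_j$ the macromotion $\zeta+\rho_0e^{i\theta}$
changes by $\rho_0b_j$ and its velocity by $i\omega\rho_0b_j$, where
\begin{equation}
b_0=1,\qquad b_j=(e^{i\phi_j}-e^{i\phi_{j-1}})e^{i\omega t_j}.
\end{equation}
After the last jump the macromotion is
\[
\rho_0\sum_jb_j\Bigl[\cos\Omega(t-t_j)
+\frac{i\omega}\Omega\sin\Omega(t-t_j)\Bigr].
\]
It vanishes identically if and only if $\sum_jb_je^{\pm i\Omega t_j}=0$
for both signs.

For two jumps write $p=\omega t_1$, $d=\omega(t_2-t_1)$ and
$\epsilon=\Omega/\omega$. We choose the jump sizes
\begin{equation}
\Delta\phi_1=\pi-2p,\qquad\Delta\phi_2=\pi-2(d-p).
\label{sizes}
\end{equation}
Then $b_1=-2\cos p$ and $b_2=2\cos(d-p)$ are real. The two conditions are
complex conjugates of each other and reduce to
\begin{equation}
2\cos(d-p)\,e^{i\epsilon d}=2\cos p-e^{-i\epsilon p}.
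\label{timing}
\end{equation}

This equation has a solution whenever $0<\epsilon\le\frac23$. For
$0<p\le\pi/2$ its right side lies in the upper half plane. We write it as
$r(p)e^{i\epsilon d(p)}$ with $r>0$ and $0<\epsilon d<\pi$, which defines
continuous functions $r(p)$ and $d(p)$. As $p\to0$ we have $d\to0$ and
$r\to1$, so $2\cos(d-p)>r$. At $p=\pi/2$ we have
$d-p=\pi/\epsilon-\pi\ge\pi/2$. There is thus a first value of $p$ with
$d-p=\pi/2$, where $2\cos(d-p)=0<r$. Equality holds at some smaller $p$,
and there $\omega t_2=2p+(d-p)<3\pi/2$.

Hence, \emph{for every $\omega\ge\frac32\Omega$, two jumps within three
quarters of a rotation period quench the sloshing exactly} in the model
(\ref{harm}). Appendix~\ref{appB} shows that an exact two-jump quench
also exists in the full potential (\ref{IP}) for every sufficiently large
$\omega$.

The timing (\ref{timing}) still involves $\Omega$. With more jumps, no
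trap parameter is needed. \emph{For all positive integers $N$ and $M$
there is a finite list $(\omega t_j,\Delta\phi_j)$, depending only on $N$
and $M$, with the following properties.}
\begin{enumerate}
\item[(a)] For any cloud whose drive contains only harmonics $|n|\le M$,
the macromotion state after loading is independent of $\phi_m$ up to
$O(\omega^{-N-1})$. Here the micromotion operator is taken to order $N$.
\item[(b)] Let $M\ge N$. In any smooth rigidly rotating planar potential,
with no restriction on its harmonics, an atom starting at rest at the
origin ends within $O(\omega^{-N-1})$ of the stationary micromotion, in
both position and velocity.
\end{enumerate}
The proof is in Appendix~\ref{appC}. There we also show that any protocol
with property (b) lasts at least $(N!)^{1/N}/\omega$. No single protocol
therefore serves for all $N$.

\section{Results and discussion}\label{results}

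The trap of Ref.~\cite{Cleary} has $\omega/2\pi=4$~kHz and
$\Omega/2\pi=394$~Hz. For these values Eq.~(\ref{timing}) is solved by
$p\simeq0.821$ and $d\simeq2.203$, as substitution confirms. This
corresponds to a jump of $0.48\pi$ at $33~\mu$s and a jump of $0.12\pi$
at $120~\mu$s. Table~\ref{tab} compares the protocols. Even when the
field may never turn faster than in steady operation, the sweep ends well
before the first return of the sloshing cloud at
$\pi/\Omega=1.27$~ms.

\begin{table}[t]
\caption{Calculated durations for the trap of Ref.~\cite{Cleary}. The
first two rows concern the center of mass, the others the whole cloud.}
\label{tab}
\begin{tabular}{l|c|l}\hline\hline
Protocol & $T$ ($\mu$s) & Remainder\\\hline
One jump \cite{Cleary} & $\gtrsim1270$ & amplitude $\sim\rho_0$\\
Two jumps, Eq.~(\ref{sizes}) & 120 & amplitude $0$\\\hline
Eq.~(\ref{root}) & 125 & $P=O(\omega^{-4})$\\
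Eq.~(\ref{limited}), $\omega_{\max}=5\omega$ & 175 & $P=O(\omega^{-4})$\\
Eq.~(\ref{limited}), $\omega_{\max}=\omega$ & 375 & $P=O(\omega^{-4})$\\
Eq.~(\ref{two}) & 197 & $P=O(\omega^{-6})$\\\hline\hline
\end{tabular}
\end{table}

The distinction between the center of mass and the whole cloud already
matters for the quadrupole harmonic. A jump $\Delta\phi$ delivers to
harmonic $n$ a kick $|e^{in\Delta\phi}-1|$ times that of the switch-on.
For the jump $\pm\pi/3$ of Ref.~\cite{Cleary} this factor is $1$ for
$n=1$, as required, but $\sqrt3$ for $n=2$. The jump that stops the
sloshing thus applies a larger quadrupole kick than the switch-on did.
The sweeps cancel all harmonics together. They also allow for gravity,
which enters only through $H_0$.

The sweeps remove the excitation caused by starting the rotation. They do
not correct a static mismatch between the preparation trap and the
averaged trap, such as a change in gravitational sag. To profit fully
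from the second-order sweep, the preparation trap should match
$H_{\rm eff}$ including its $\omega^{-2}$ term. Equation (\ref{chi2})
covers this case, because the evolutions under $H_0$ and $H_{\rm eff}$
differ by only $O(\omega^{-3})$ during loading.

Some limits should be noted. The many-body error constants may depend on
the atom number. We have assumed that the spins follow the field
adiabatically, and have neglected the fictitious field due to rotation
and the response time of the coils. These assumptions favor the
rate-limited sweep (\ref{limited}) in practice, since Eqs.~(\ref{root})
and (\ref{two}) each have one instant of infinite rate. Finally, the
all-order result is an existence theorem. It gives no upper bound on the
duration or the number of jumps, and for an extended cloud it covers
finitely many harmonics only.

\section{Summary and conclusion}\label{summary}

Whether a TOP is loaded without a kick depends only on how long the field
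dwells at each angle. The required distribution is a sawtooth, and its
positivity fixes the minimum loading time at half a rotation period. The
same reasoning gives $\frac12+\frac1{\sqrt{12}}$ periods at second order.
Explicit sweeps attain both limits for all traps, interactions and
initial states in the class considered. Finitely many jumps cannot
replace these sweeps. They can quench sloshing exactly when the trap is
known, and to any order when it is not.

The sweeps use only the fact that the drive is a periodic scalar
potential. They therefore apply equally to scanned optical traps and
other time-averaged potentials. The minimum time for canceling higher
orders throughout a cloud remains open.

\appendix

\section{The second-order sweep}\label{appA}

At $a=0$ we have $\sigma=q=0$, so $(u_-,u_+)=(0,\frac12)$. At $a=1$ we
have $\sigma=\tau$ and $q=h+\frac13=\tau^2$, so
$(u_-,u_+)=(\frac12,\tau)$.

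Put $v=\sigma'=h+a$. Then $2u_\pm'=v\pm D'/(2\sqrt D)$ and
$D'/2=2\sigma-v(\frac12+\sigma)$. Both $D>0$ and $u_\pm'>0$ follow on
$0<a\le1$ if $v^2D-D'^2/4$ is positive there. Expansion gives
\begin{align}
v^2D-\tfrac14D'^2
&=2\bigl[v^2q+\sigma v(1-v)\nonumber\\
&\qquad-\sigma^2(v^2-2v+2)\bigr]=2a\,\Pi(a),
\end{align}
where, using $h^2=\frac1{12}$,
\begin{align}
\Pi={}&\tfrac{1-h}{12}+\bigl(\tfrac{7h}4-\tfrac{55}{144}\bigr)a
+\bigl(\tfrac{37}{36}-\tfrac{17h}4\bigr)a^2\nonumber\\
&+\bigl(\tfrac{25h}6-\tfrac{61}{48}\bigr)a^3
+\bigl(\tfrac56-\tfrac{3h}2\bigr)a^4-\tfrac14a^5 .
\end{align}
The six coefficients are at least $0.059$, $0.123$, $-0.200$, $-0.069$,
$0.400$ and $-0.250$. On $[0,1]$ we have $a\ge a^2\ge a^3$ and
$a^4\ge a^5$, so
\begin{equation}
\Pi\ge0.059-0.146a^2+0.15a^4 .
\end{equation}
As a quadratic in $a^2$ the right side has negative discriminant. It is
therefore positive.

\section{Two jumps in the full potential}\label{appB}

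We measure time in units of $1/\omega$ and length in units of
$F/m\omega^2$. In the potential (\ref{IP}) the equation of motion becomes
$\zeta''=e^{i\theta}+O(\omega^{-2})$, with a right side that is smooth in
$\zeta$ and $\omega^{-2}$. The stationary orbit is
$\zeta=-[1+O(\omega^{-2})]e^{i\theta}$. The mismatch in position and
velocity after the second jump is a smooth map from
$(p,d,\phi_1,\phi_2;\omega^{-2})$ to $\mathbb R^4$. By the implicit
function theorem it suffices to find a nondegenerate zero at
$\omega^{-2}=0$.

In that limit the mismatch is an invertible linear combination of
$\sum b_j$ and $\sum b_jt_j$. With $r=p/d$, these vanish if and only if
$b_1=-(1+r)$ and $b_2=r$. Equivalently,
\begin{align}
e^{i\phi_1}&=w_1\equiv1-(1+r)e^{-ip},\\
e^{i\phi_2}&=w_2\equiv w_1+re^{-i(p+d)}.
\end{align}
The phases $\phi_1,\phi_2$ match the arguments independently. It remains
to find a nondegenerate solution of $|w_1|=|w_2|=1$ in the variables
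$(p,r)$.

We have $|w_1|^2-1=(1+r)(1+r-2\cos p)$. For $0<r<1$ this vanishes, with
nonzero $p$ derivative, on the curve $p=\arccos\frac{1+r}2$. On this
curve $w_1=-e^{-2ip}$ and $|w_2|^2-1=-r\,\Gamma(r)$, where
\begin{equation}
\Gamma=2\cos\gamma-r,\qquad\gamma=d-p=p\,(1/r-1).
\end{equation}
At $r=\frac13$ we have $\gamma=2\arccos\frac23\in(\pi/2,\pi)$, so
$\Gamma<0$. At $r=\frac12$ we have $\Gamma=1$. At a root between these
values, $\sin\gamma=(1-r^2/4)^{1/2}>0.96$ and
$d\gamma/dr<-p/r^2<-2.8$. Hence
$\Gamma'=-2\sin\gamma\,d\gamma/dr-1>4$, and the root is nondegenerate.

\section{Quenching to all orders}\label{appC}

We use the truncated series of geometric control theory. The
symmetrization step below is due to Sussmann \cite{Sussmann}.

\subsection{Formal propagator}

Take noncommuting letters $\mathsf A_n$, $|n|\le M$, and set all words
longer than $N$ to zero. Let
$\mathsf A(\theta)=\sum_n\mathsf A_ne^{in\theta}$. These elements
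generate a finite-dimensional real nilpotent Lie algebra $\mathfrak g$,
with group $\mathbb G=\exp\mathfrak g$. With $s=\omega t$, a protocol
defines $\Sigma(s)\in\mathbb G$ through
\begin{equation}
d\Sigma/ds=\mathsf A(\theta)\Sigma,\qquad\Sigma(0)=1 .
\end{equation}
Substituting $A_n/\omega$ for $\mathsf A_n$ gives the Dyson series
through order $N$. Its error on $\psi$ is $O(\omega^{-N-1})$, by the
residual estimate of Section~\ref{cloud}.

Two families of automorphisms act on $\mathbb G$. The rotation $R_\phi$
multiplies $\mathsf A_n$ by $e^{in\phi}$ and corresponds to shifting the
whole protocol by $\phi$. The dilation $\delta_c$ multiplies each letter
by $c>0$ and corresponds to stretching time. An element fixed by all
$R_\phi$ is called \emph{invariant}.

There are an invariant $\mathsf F\in\mathfrak g$ and a function
$\mathsf G(\theta)=R_\theta\mathsf G(0)$ in $\mathbb G$ such that
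\begin{equation}
\mathsf F=\mathsf G^{-1}\mathsf A\mathsf G-\mathsf G^{-1}\mathsf G' .
\end{equation}
This is the usual high-frequency expansion. To construct it, write
$\mathsf G=\exp\sum_jk_j$ with $k_j$ of degree $j$. In degree $j$ the
equation states that $\mathsf F_j+k_j'$ equals a Lie polynomial in
$\mathsf A$ and the lower $k_i$ and $k_i'$. We take $\mathsf F_j$ to be
its mean over $\theta$, and $k_j$ to be the zero-mean primitive of the
rest. Each step respects rotations.

We shall find a jump protocol with $\theta_T=0$ and
$\Sigma(\omega T)=\mathsf G(0)g$, where $g$ is invariant. For
$s\ge\omega T$ it then satisfies
\begin{equation}
\Sigma(s)=\mathsf G(\theta(s))\,e^{(s-\omega T)\mathsf F}g .
\label{target}
\end{equation}
Shifting the protocol by any $\phi$ changes only the argument of the
micromotion factor $\mathsf G$. This is property (a).

\subsection{Construction of the jumps}

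We first let the field stand still between jumps. Call an element
\emph{regular} if it can be written as
\begin{equation}
e^{s_l\mathsf A(\theta_l)}\cdots e^{s_1\mathsf A(\theta_1)},
\qquad s_j>0,
\label{product}
\end{equation}
where the derivative with respect to $(s_1,\dots,s_l)$ has rank
$\dim\mathbb G$. Krener's theorem \cite{Krener} states that if the Lie
brackets of a family of smooth vector fields span every tangent space,
then some composition of their forward flows has full rank with respect
to the flow times. Regular elements therefore exist. They form an open
set, which is preserved by products, rotations and dilations.

Next we find a regular element that is invariant. Let $g$ be regular, and
suppose that $\log g$ is invariant in all degrees below $k$. Write
$\log g=Y+X+\cdots$. Here $Y$ is the average of $\log g$ over rotations,
$X$ is the remaining part of degree $k$, and the omitted terms have
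higher degree. Choose an integer $Q>NM$ and form
\begin{equation}
\tilde g=\prod_{j=0}^{Q-1}R_{2\pi j/Q}\,g .
\end{equation}
Every commutator containing $X$ has degree above $k$. The
Baker-Campbell-Hausdorff formula thus gives, through degree $k$,
\[
\log\tilde g=QY+\sum_jR_{2\pi j/Q}X .
\]
Each word in $X$ has an index sum that is nonzero and at most $NM$ in
modulus. The sum over $j$ therefore vanishes. So $\tilde g$ is regular
and invariant through degree $k$. After $N$ steps we obtain a regular
invariant element $g_*$.

As $c\to\infty$, $\delta_{1/c}\mathsf G(0)$ tends to $1$. By openness,
$[\delta_{1/c}\mathsf G(0)]g_*$ is regular for large $c$. Applying
$\delta_c$ shows that $\mathsf G(0)g$ is regular, with the invariant
element $g=\delta_cg_*$.

Finally we restore the rotation between jumps. Represent $\mathsf G(0)g$
as in Eq.~(\ref{product}). Choose $\dim\mathbb G$ of the $s_j$ that serve
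as local coordinates on $\mathbb G$, and a small closed ball centered on
their given values. Divide each interval $s_j$ into $L$ equal parts. In
each part let the field start at $\theta_j$ and rotate at its normal
rate, and then reset it by a jump. The resulting end point is continuous
in the $s_j$ and converges uniformly to Eq.~(\ref{product}) as
$L\to\infty$. In the chosen coordinates it is thus a uniformly small
perturbation of the identity map of the ball. By Brouwer's fixed point
theorem it takes the central value $\mathsf G(0)g$ for large $L$. A last
jump sets $\theta_T=0$.

\subsection{An atom at the trap center}

Let $U(\zeta,\theta)=U(e^{-i\theta}\zeta,0)$ be smooth and let $M\ge N$.
On bounded intervals of $s$, the trajectory starting at rest at the
origin is smooth in $1/\omega$. Its Taylor coefficients through order $N$
involve derivatives of $U$ at the origin of order at most $N$. We may
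therefore replace $U$ by its Taylor polynomial of degree $N$, which
contains only harmonics $|n|\le N$.

Iterating the equation of motion expresses these coefficients as linear
combinations of the word coefficients of $\Sigma(s)$, with weights that
do not depend on the protocol. Shifting the protocol by $\phi$ multiplies
$(\zeta,\dot\zeta)$ by $e^{i\phi}$. Taking this Fourier component in
$\phi$ shows that only words with index sum $1$ contribute. By
Eq.~(\ref{target}), $R_{-\theta(s)}\Sigma(s)$ is a polynomial in $s$ for
$s\ge\omega T$. Hence in the expansion
\begin{equation}
\xi\equiv e^{-i\theta}(\zeta,\dot\zeta)
=\sum_{k=1}^N\omega^{-k}\xi_k(s)+O(\omega^{-N-1})
\end{equation}
each $\xi_k$ is a polynomial for $s\ge\omega T$.

In steady rotation $d\xi/ds+i\xi=f(\xi)/\omega$, where $f$ is the
phase-space velocity at $\theta=0$. Thus $\xi_k'+i\xi_k$ is a fixed
function of $\xi_1,\dots,\xi_{k-1}$. A polynomial solution of
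$\xi_k'+i\xi_k={\rm const}$ is constant, so by induction all $\xi_k$ are
constant. They then obey the recursion that determines the Taylor
coefficients of the stationary orbit, which is the unique small solution
of $i\xi=f(\xi)/\omega$. This proves property (b).

For the lower bound on the duration, take
$U=\frac12m\Omega^2|\zeta-\rho_me^{i\theta}|^2$ and define
\[
I_k=\int_0^T\frac{(T-t)^{k-1}}{(k-1)!}\,e^{i\theta}dt\propto\omega^{-k}.
\]
The exact solution at time $T$ is
\begin{equation}
(\zeta,\dot\zeta)=\rho_m\sum_{j\ge1}(-1)^{j-1}\Omega^{2j}
(I_{2j},I_{2j-1}).
\end{equation}
The stationary orbit is the same series with $I_k$ replaced by
$e^{i\theta_T}(i\omega)^{-k}$. Property (b) therefore requires
$|I_N|=\omega^{-N}$. Since $|I_N|\le T^N/N!$, it follows that
$\omega T\ge(N!)^{1/N}$.

\end{document}
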